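\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title[Atkin--Swinnerton-Dyer supercongruences]{Atkin--Swinnerton-Dyer supercongruences for eta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F20, 11F30}
\keywords{Atkin--Swinnerton-Dyer congruences, supercongruences, eta quotients, $p$-adic modular forms}

\begin{abstract}
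We expand cusp forms of even weight at least $4$ with respect to an eta quotient, and we determine the error in the resulting Atkin--Swinnerton-Dyer congruences modulo the square of the classical modulus. The error is governed by cusp forms of the same weight and level, and it disappears when a certain Atkin--Lehner eigenspace is zero. This proves a supercongruence for Ap\'ery's modular parameter which Au recently found by experiment.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In their study of noncongruence subgroups, Atkin and Swinnerton-Dyer \cite{ASD} discovered that the three-term recursion for the coefficients of a Hecke eigenform can persist as a congruence where it fails as an identity. Scholl \cite{Scholl} explained this by means of $p$-adic cohomology. Congruences of the same shape appear when an eigenform is expanded in a modular function $t$ instead of $q:=e^{2\pi i z}$. Stienstra and Beukers \cite{SB} and Beukers \cite{Beukers87} applied this to the Ap\'ery numbers, and Verrill \cite{Verrill} applied it to many further sequences. For an index divisible by $p^a$, their method yields the modulus $p^a$.

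A congruence which holds modulo a higher power of $p$ is called a \emph{supercongruence}. Coster and Van Hamme \cite{CVH} obtained the modulus $p^{2a}$ for Legendre polynomials in the presence of complex multiplication. Ahlgren and Ono \cite{AO} proved Beukers' conjecture relating the Ap\'ery numbers to a newform of weight $4$ modulo $p^2$. More recent approaches use special lifts of Frobenius \cite{BV}, modular forms at CM points \cite{Beukers24}, and the cohomology of meromorphic modular forms \cite{ALS,Bordignon}.

In October 2026, Au \cite[Section 1.4]{Au} found a new supercongruence numerically and left it open. It concerns the newform of weight $4$ and level $6$, which does not have complex multiplication, and the modular function underlying Ap\'ery's proof of the irrationality of $\zeta(3)$. These are
\begin{align}
\label{f6} f(z)&=\big(\eta(z)\eta(2z)\eta(3z)\eta(6z)\big)^2=q-2q^2-3q^3+4q^4+6q^5+6q^6-16q^7+\cdots,\\
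\label{t6} t(z)&=\left(\frac{\eta(z)\eta(6z)}{\eta(2z)\eta(3z)}\right)^{12}=q\prod_{\gcd(n,6)=1}(1-q^n)^{12}.
\end{align}
We write $a_h(n)$ for the $n$-th coefficient of a Laurent series $h$ in $q$, and $\CT(h):=a_h(0)$. Let $u_n:=\CT(t^{-n}f)$ for $n\in\N$, and let $u_n:=0$ for $n\notin\Z$. Our first result confirms Au's prediction, which was stated for $a\geq2$.

\begin{theorem}\label{Authm}
For every prime $p\geq5$ and all $a,m\in\N$, we have
$$
u_{mp^a}-a_f(p)\,u_{mp^{a-1}}+p^3u_{mp^{a-2}}\equiv0\pmod{p^{2a}}.
$$
\end{theorem}

The sequence begins $1,22,591,17108,514781$, and one finds that
$$
u_5-a_f(5)=5^2\cdot20591,\qquad u_7-a_f(7)=7^2\cdot10132979.
$$
The second factors are prime to $5$ and $7$, respectively, so the exponent $2a$ cannot be increased in general.

Theorem \ref{Authm} is a special case of a result for arbitrary level. From now on, let $N\in\N$, let $k\geq4$ be even, and let $p\geq5$ be a prime not dividing $N$. We denote by $M_k$ (resp.\ $S_k$) the $\Z_p$-span of the modular forms (resp.\ cusp forms) of weight $k$ on $\Gamma_0(N)$ with integral coefficients. Fix an eta quotient
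\begin{equation}\label{tdef}
t=\kappa\prod_{d\mid N}\eta(dz)^{r_d},\qquad \sum_{d\mid N}r_d=0,\qquad e:=\frac1{24}\sum_{d\mid N}d\,r_d\in\N,
\end{equation}
with $r_d\in\Z$ and $\kappa\in\Z_p^\times$. For $h\in\Z_p[[q]]$ we put
$$
c_h(n):=\CT\left(t^{-n}h\right)\qquad(n\in\N),
$$
and $c_h(n):=0$ for $n\notin\Z$. If $e=1$ and $\CT(h)=0$, then the invariance of residues gives
\begin{equation}\label{expansion}
h\,\frac{dq}{q}=\sum_{n\geq1}c_h(n)\,t^n\,\frac{dt}{t}.
\end{equation}
For $f\in S_k$, the failure of the Hecke recursion is measured by
$$
R_f(n):=c_f(n)-c_{f|T(p)}(n/p)+p^{k-1}c_f(n/p^2).
$$
The classical congruence says that $R_f(n)\equiv0\pmod{p^a}$, where $a=\ord_p(n)$. Without further hypotheses nothing better is true. For example, if $f=\Delta$, $t=\Delta(2z)/\Delta(z)$, and $p=5$, then
$$
R_\Delta(5)=16952760-4830\equiv5\pmod{25}.
$$

We show that $R_f(n)$ can nevertheless be described modulo $p^{2a}$ in terms of cusp forms of the same weight and level. With $V:=V(p)$ the substitution $q\mapsto q^p$, define
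\begin{equation}\label{LFdef}
L:=\frac1p\log\left(\frac{t^p}{t|V}\right),\qquad \FF:=fL-p^{k-2}(fL)|V^2.
\end{equation}
Both series lie in $\Z_p[[q]]$, because $t^p/(t|V)\equiv1\pmod p$. Let $D:=q\frac{d}{dq}$, and call the elements of $\EE:=D\left(\Z_p[[q]]\right)$ \emph{exact}.

\begin{theorem}\label{generalthm}
Let $f\in S_k$.
\begin{enumerate}
\item There exist $G_1,G_2,\ldots\in S_k$ such that, for every $n\in\N$ and $a=\ord_p(n)$,
\begin{equation}\label{generalcong}
R_f(n)\equiv n\sum_{j=1}^{a}p^{j-1}c_{G_j}\left(n/p^j\right)\pmod{p^{2a}}.
\end{equation}
\item If $T(p)$ is invertible on $S_k$, then $\FF+g$ is exact for precisely one $g\in S_k$. For every $n\in\N$ and $a=\ord_p(n)$, this form satisfies
\begin{equation}\label{ordinarycong}
R_f(n)\equiv n\,c_g(n)\pmod{p^{2a}}.
\end{equation}
If $e=1$, then no other element of $S_k$ satisfies \eqref{ordinarycong} for all $n$.
\end{enumerate}
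\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item In the situation of part (2) with $e=1$, the supercongruence $R_f(n)\equiv0\pmod{p^{2a}}$ holds for all $n$ if and only if $g=0$.
\item Suppose that $S_k$ is spanned by a normalized eigenform $f$ with $p\nmid a_f(p)$. Comparing the coefficients of $q^{p^j}$ shows that $g=\lambda f$, where
$$
\lambda=-\lim_{j\to\infty}\frac{a_{\FF}(p^j)}{a_f(p^j)}.
$$
Corrections determined by such limits occur for mock modular forms in \cite{GKO,BGK}. The stabilized forms used there also enter our proof of part (2).
\end{enumerate}
\end{remarks}

The forms $G_j$ inherit the symmetries of $f$ and $t$. To make this precise, write $d*Q:=dQ/\gcd(d,Q)^2$. The divisors $Q$ of $N$ with $\gcd(Q,N/Q)=1$ form a group under $*$, which acts on $S_k$ through the Atkin--Lehner involutions $W_Q$. For a subgroup $\WW$ and a character $\delta:\WW\to\{\pm1\}$, let $S_k^\delta$ be the corresponding eigenspace. We say that $t$ has \emph{type} $\xi$, where $\xi$ is a character of $\WW$, if
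\begin{equation}\label{typedef}
r_{d*Q}=\xi(Q)\,r_d\quad(d\mid N,\ Q\in\WW)\qquad\text{and}\qquad4\log_p\kappa=\sum_{d\mid N}r_d\log_pd.
\end{equation}

\begin{theorem}\label{ALthm}
Assume that $f\in S_k^\delta$ and that $t$ has type $\xi$. Then the forms $G_j$ in Theorem \ref{generalthm} may be taken in $S_k^{\delta\xi}$. In particular, if $S_k^{\delta\xi}=0$, then for every $n\in\N$ and $a=\ord_p(n)$ we have
$$
c_f(n)-c_{f|T(p)}(n/p)+p^{k-1}c_f(n/p^2)\equiv0\pmod{p^{2a}}.
$$
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Theorem \ref{ALthm} requires neither that $p$ be ordinary nor that $f$ have complex multiplication.
\item If $S_k$ has rank one, then the supercongruence holds for every $t$ of nontrivial type. This applies to
\begin{multline*}
(N,k)=(2,8),\ (2,10),\ (3,6),\ (3,8),\ (4,6),\ (5,4),\\ (5,6),\ (6,4),\ (7,4),\ (8,4),\ (9,4).
\end{multline*}
For instance, one may take $f=\eta(z)^8\eta(2z)^8$ and $t=64\Delta(2z)/\Delta(z)$.
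\item We do not treat weights below $4$ or the primes $2$ and $3$. Both restrictions are used in Proposition \ref{contractprop}.
\end{enumerate}
\end{remarks}

In Section \ref{basicsec} we collect the facts about $p$-adic modular forms that we need. In Section \ref{criterionsec} we express $R_f(n)$ through $\FF$ and construct a lattice on which $U(p)$ is divisible by $p$ up to classical forms, which leads to Theorem \ref{generalthm}. In Section \ref{ALsec} we follow the Atkin--Lehner signs through this argument and deduce Theorems \ref{ALthm} and \ref{Authm}.

\section{Basic facts on $p$-adic modular forms}\label{basicsec}

For $h\in\Z_p[[q]]$, let $\ord_p(h)$ be the least $p$-order of a coefficient of $h$. All limits of power series are taken with respect to $\ord_p$. We write $h|U:=\sum_na_h(pn)q^n$, so that $T(p)=U+p^{w-1}V$ in weight $w$, and
\begin{equation}\label{projection}
\big((h_1|V)\,h_2\big)|U=h_1\,(h_2|U)
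\end{equation}
for all Laurent series $h_1,h_2$. Let $E:=E_{p-1}$ be the Eisenstein series of level one and weight $p-1$ with constant term $1$. Then $E\equiv1\pmod p$, and hence $E^{p^M}\to1$ as $M\to\infty$. All weights below are even.

We use three standard properties of modular forms of level prime to $p\geq5$.
\begin{itemize}
\item[(i)] The involutions $W_Q$ preserve $M_w$ and $S_w$, respect products, and commute with $T(p)$. Here integrality follows from the $q$-expansion principle \cite[Section 1.6]{Katz}. For a form $G$ of level one and weight $w$, the involution $W_Q$ sends $d^{w/2}G(dz)$ to $(d*Q)^{w/2}G((d*Q)z)$ for each $d\mid N$.
\item[(ii)] If $b\in M_k$ is congruent modulo $p$ to an element of $S_{k+j(p-1)}$ for some $j\geq0$, then it is congruent modulo $p$ to an element of $S_k$. Indeed, the reduction of $bE^j$ is cuspidal by the $q$-expansion principle. The Hasse invariant does not vanish at the cusps, so the reduction of $b$ is cuspidal as well. Finally, cusp forms of weight $k\geq2$ lift to characteristic zero \cite[Lemma 1.9]{Edixhoven}.
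\item[(iii)] If $b\in M_w$, then $b|U$ is congruent modulo $p$ to an element of $M_{w'}$, where $w'\equiv w\pmod{p-1}$ and $w'\leq p+\frac{w-1}{p}$. See \cite[Section 2.2]{Serre} and \cite[Section 1]{Jochnowitz}.
\end{itemize}

By a \emph{$p$-adic modular form of weight} $w\geq0$ we mean a limit of series $b/E^i$ with $i\geq0$ and $b\in M_{w+i(p-1)}$. Following Katz \cite[Section 2.6]{Katz}, put $B_0:=M_w$ and choose submodules $B_j$ with
$$
M_{w+j(p-1)}=E\,M_{w+(j-1)(p-1)}\oplus B_j\qquad(j\geq1).
$$
Every $p$-adic modular form $h$ of weight $w$ has a unique expansion
$$
h=\sum_{j\geq0}\frac{b_j}{E^j},\qquad b_j\in B_j,\quad b_j\to0.
$$
We set $v_j(h):=\ord_p(b_j)$. Then
\begin{equation}\label{minimum}
\ord_p(h)=\min_{j\geq0}v_j(h).
\end{equation}
The expansion of $b/E^i$ with $b\in M_{w+i(p-1)}$ involves only indices $j\leq i$.

The operator $U$ preserves $p$-adic modular forms of weight $w$. We require the following integrality theorem of Dwork and Katz (see \cite[Section 3.11]{Katz} and \cite[Section 2]{Wan}). Let $\varpi$ lie in a finite extension of $\Z_p$, with $0<\ord_p(\varpi)<\frac1{p+1}$. Then $pU$ maps every series $\sum_j\varpi^jb_j/E^j$ with integral $b_j\to0$ to a series $\sum_j\varpi^{pj}b_j'/E^j$ with integral $b_j'\to0$. We apply this to $\varpi^ib/E^i$ and let $\ord_p(\varpi)$ tend to $\frac1{p+1}$, which gives
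\begin{equation}\label{Dwork}
v_j\left(\frac{b}{E^i}\Big|U\right)\geq\frac{pj-i}{p+1}-1\qquad\left(b\in M_{w+i(p-1)}\right).
\end{equation}

Lastly, put $w_M:=(p-1)p^M$. We denote by $\VV$ the module of all limits of sequences $h_M\in S_{k+w_M}$ as $M\to\infty$. Its elements are $p$-adic modular forms of weight $k$, and it contains $S_k$, since $E^{p^M}\to1$. It is stable under $U$, because $h_M\to h$ implies $h_M|T(p)\to h|U$. It is also \emph{saturated}, that is, if $h\in\Z_p[[q]]$ and $ph\in\VV$, then $h\in\VV$. To see this, note that the members of a sequence converging to $ph$ are eventually divisible by $p$.\section{A contracted lattice and the proof of Theorem \ref{generalthm}}\label{criterionsec}

The product formula for $\eta$ gives
\begin{equation}\label{Lexp}
L=\frac{p-1}{p}\log_p\kappa-\sum_{d\mid N}r_d\sum_{n\geq1}\sigma^*(n)\,q^{dn},\qquad\sigma^*(n):=\sum_{\substack{m\mid n\\ p\nmid m}}\frac1m.
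\end{equation}
Since $\sigma^*(pn)=\sigma^*(n)$ and $p\nmid N$, we have
\begin{equation}\label{LU}
L|U=L.
\end{equation}
We start by relating the numbers $c_h(n)$ to the operator $U$.

\begin{lemma}\label{steplemma}
Let $h\in\Z_p[[q]]$, $n\in\N$, and $a=\ord_p(n)$.
\begin{enumerate}
\item If $a\geq1$, then $c_h(n)\equiv c_{h|U}(n/p)-n\,c_{(hL)|U}(n/p)\pmod{p^{2a}}$.
\item For every $j\geq1$, we have $p^{j-1}c_{h|V^j}(n)\equiv p^{j-1}c_h(n/p^j)\pmod{p^a}$.
\item If $h$ is exact, then $c_h(n)\equiv0\pmod{p^a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{LFdef}, we have $t^{-n}=\left(t^{-n/p}|V\right)\exp(-nL)$. As $p\geq5$, the number $n^i/i!$ is divisible by $p^{2a}$ for every $i\geq2$. Thus $\exp(-nL)\equiv1-nL\pmod{p^{2a}}$. The operator $U$ preserves constant terms, so (1) follows from \eqref{projection}.

If $j>a$, then both sides of (2) are divisible by $p^a$. Suppose that $j\leq a$. For $0\leq i<j$, part (1) shows that
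$$
c_{h|V^{j-i}}\left(n/p^i\right)\equiv c_{h|V^{j-i-1}}\left(n/p^{i+1}\right)\pmod{p^{a-i}}.
$$
Multiplying these congruences by $p^{j-1}$ and adding them gives (2).

For (3), write $h=D(H)$ with $H\in\Z_p[[q]]$. The series $D(t^{-n}H)$ has no constant term, and therefore $c_h(n)=n\CT\left(t^{-n}H\,D(t)/t\right)$.
\end{proof}

The next proposition reduces our problem to the study of $\FF$ modulo exact series.

\begin{proposition}\label{errorprop}
For $f\in S_k$, $n\in\N$, and $a=\ord_p(n)$, we have
$$
R_f(n)\equiv-n\,c_{\FF}(n)\pmod{p^{2a}}.
$$
\end{proposition}

\begin{proof}
We may assume that $a\geq1$. Lemma \ref{steplemma} (1) for $h=fL$ gives $c_{(fL)|U}(n/p)\equiv c_{fL}(n)\pmod{p^a}$. Using the same lemma for $h=f$, together with $f|U=f|T(p)-p^{k-1}f|V$, we obtain
\begin{equation}\label{firststep}
R_f(n)\equiv-n\,c_{fL}(n)+p^{k-1}\left(c_f(n/p^2)-c_{f|V}(n/p)\right)\pmod{p^{2a}}.
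\end{equation}
It remains to show that the last summand is congruent to $np^{k-2}c_{(fL)|V^2}(n)$. If $a=1$, then both are divisible by $p^2$.

Let $a\geq2$. By \eqref{projection} and \eqref{LU}, we have $((f|V)L)|U=fL$. Hence Lemma \ref{steplemma} (1), applied to $f|V$ and $n/p$, yields
$$
c_f(n/p^2)-c_{f|V}(n/p)\equiv\frac np\,c_{fL}(n/p^2)\pmod{p^{2a-2}}.
$$
We multiply by $p^{k-1}$ and use Lemma \ref{steplemma} (2) with $j=2$ to conclude.
\end{proof}

We now introduce the lattice
$$
\Lambda_w:=\left\{h\text{ a $p$-adic modular form of weight }w\ :\ v_j(h)\geq\lfloor j/3\rfloor\text{ for all }j\geq0\right\}.
$$
It contains $M_w$. The following lemma shows that $\Lambda_k$ also contains $fL$.

\begin{lemma}\label{Llemma}
We have $L\in\Lambda_0$, and $fL\in\Lambda_k\cap\VV$ for every $f\in S_k$.
\end{lemma}

\begin{proof}
Let $\mathcal{G}_w:=-\frac{\mathbf{B}_w}{2w}+\sum_{n\geq1}\sigma_{w-1}(n)q^n$, where $\mathbf{B}_w$ is the $w$-th Bernoulli number, and let $\varepsilon(d):=\big(\frac dp\big)$. For $w=w_M$, define the modular form
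\begin{equation}\label{LMdef}
L_M(z):=-\sum_{d\mid N}r_d\,\varepsilon(d)\,d^{w/2}\,\mathcal{G}_w(dz)
\end{equation}
of weight $w$ and level $N$. We have $\varepsilon(d)d^{w/2}=\exp\left(\frac w2\log_pd\right)$, which tends to $1$ as $M\to\infty$. Moreover, $\sigma_{w-1}(n)\equiv\sigma^*(n)\pmod{p^{M+1}}$. The formula for the residue of the $p$-adic zeta function gives $\mathbf{B}_w\to1-\frac1p$. Since $\sum r_d=0$, it follows that
$$
\CT(L_M)=\frac{\mathbf{B}_w}{2w}\sum_{d\mid N}r_d\exp\left(\frac w2\log_pd\right)\longrightarrow\frac{p-1}{4p}\sum_{d\mid N}r_d\log_pd\in\Z_p.
$$
Thus $L_M\in M_{w_M}$ for large $M$, and comparison with \eqref{Lexp} shows that
\begin{equation}\label{Llimit}
L=\lim_{M\to\infty}\left(L_M+\gamma E^{p^M}\right),\qquad\gamma:=\frac{p-1}{p}\Big(\log_p\kappa-\frac14\sum_{d\mid N}r_d\log_pd\Big)\in\Z_p.
\end{equation}
Consequently, $L$ is a $p$-adic modular form of weight $0$, and $fL\in\VV$.

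Assume that $v_j(L)<s:=\lfloor j/3\rfloor$ for some $j$, so that $s\geq1$. Let $J$ be the largest index with $v_J(L)<s$. Then $J\geq3s$, and $L\equiv b/E^J\pmod{p^s}$ for some $b\in M_{J(p-1)}$. By \eqref{LU}, we also have $L\equiv(b/E^J)|U\pmod{p^s}$. However, \eqref{Dwork} gives
$$
v_J\left(\frac b{E^J}\Big|U\right)\geq\frac{p-1}{p+1}J-1\geq2s-1\geq s.
$$
In view of \eqref{minimum}, this forces $v_J(L)\geq s$, a contradiction. Hence $L\in\Lambda_0$.

Finally, write $L=\sum_jb_j/E^j$. The expansion of $fb_j/E^j$ in weight $k$ involves only indices at most $j$, so $v_i(fL)\geq\min_{j\geq i}\ord_p(b_j)\geq\lfloor i/3\rfloor$.
\end{proof}

The main step is to show that $U$ contracts $\Lambda_k$ modulo classical forms.

\begin{proposition}\label{contractprop}
We have $\Lambda_k|U\subseteq M_k+p\Lambda_k$. Furthermore,
$$
(\Lambda_k\cap\VV)|U\subseteq S_k+p(\Lambda_k\cap\VV).
$$
\end{proposition}

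\begin{proof}
Let $h\in\Lambda_k$. For the first assertion we must prove that
\begin{equation}\label{goal}
v_j(h|U)\geq\lfloor j/3\rfloor+1\qquad(j\geq1).
\end{equation}
Grouping the terms of its expansion in threes, we can write $h$ as a convergent sum of series $p^sb/E^{3s+2}$ with $s\geq0$ and $b\in M_{k+(3s+2)(p-1)}$. It suffices to prove \eqref{goal} when $h$ is one such series.

Suppose first that $j\geq3$. By \eqref{Dwork} and $p\geq5$,
$$
v_j(h|U)\geq s+\frac{pj-3s-2}{p+1}-1\geq\frac{pj-2}{p+1}-1\geq\frac{5j-8}{6}>\frac j3.
$$
Since $v_j(h|U)$ is an integer or $\infty$, this proves \eqref{goal}.

Now let $j\in\{1,2\}$, so that we need $v_j(h|U)\geq1$. If $s\geq1$, this follows from \eqref{minimum}. If $s=0$, then $h\equiv b\pmod p$ with $b\in M_{k+2(p-1)}$. By (iii), the series $h|U$ is congruent modulo $p$ to a form of weight $w'\equiv k\pmod{p-1}$ with
$$
w'\leq p+2+\frac{k-3}{p}<k+p-1,
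$$
where the last inequality holds because $k>3$. Therefore $w'\leq k$. After multiplying this form by a power of $E$, we see that $h|U$ is congruent modulo $p$ to an element of $M_k$. By \eqref{minimum}, we get $v_j(h|U)\geq1$ for all $j\geq1$. This establishes the first assertion.

For the second, let $h\in\Lambda_k\cap\VV$, and write $h|U=b+ph'$ with $b\in M_k$ and $h'\in\Lambda_k$. As $h|U\in\VV$, the form $b$ is congruent modulo $p$ to an element of $S_{k+w_M}$ for some $M$. By (ii), we have $b=g+pb'$ with $g\in S_k$ and $b'\in M_k$. Then $h|U=g+p(b'+h')$. The series $b'+h'$ lies in $\Lambda_k$, and it lies in $\VV$ because $\VV$ is saturated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generalthm}]
A series $h\in\Z_p[[q]]$ is exact if and only if $h|U^j\equiv0\pmod{p^j}$ for every $j\geq0$. It follows that $\EE$ is a closed $\Z_p$-module which is stable under $pV$. It also contains $h-(h|U)|V$ for every $h\in\Z_p[[q]]$, since this series is annihilated by $U$.

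Put $h_0:=fL$. By Lemma \ref{Llemma} and Proposition \ref{contractprop}, we may recursively choose $g_j\in S_k$ and $h_j\in\Lambda_k\cap\VV$ with
\begin{equation}\label{recursion}
h_{j-1}|U=g_j+ph_j\qquad(j\geq1).
\end{equation}
Then $h_{j-1}\equiv g_j|V+ph_j|V\pmod{\EE}$. We apply $(pV)^{j-1}$ and sum over $j$. Because $\EE$ is closed, this gives
$$
fL\equiv\sum_{j\geq1}p^{j-1}g_j|V^j\pmod\EE.
$$
The operator $p^{k-2}V^2=p^{k-4}(pV)^2$ also preserves $\EE$. Hence, with $g_{-1}:=g_0:=0$, we obtain
\begin{equation}\label{Fmodexact}
-\FF\equiv\sum_{j\geq1}p^{j-1}G_j|V^j\pmod\EE,\qquad G_j:=p^{k-4}g_{j-2}-g_j.
\end{equation}
Parts (2) and (3) of Lemma \ref{steplemma} now show that
$$
-c_\FF(n)\equiv\sum_{j=1}^ap^{j-1}c_{G_j}\left(n/p^j\right)\pmod{p^a}.
$$
Together with Proposition \ref{errorprop}, this proves part (1).

For part (2), observe that $T(p)$ is a unit in the finite $\Z_p$-algebra $\Z_p[T(p)]\subseteq\operatorname{End}(S_k)$. By Hensel's lemma, this algebra contains a unit $\alpha$ such that $\alpha+\beta=T(p)$, where $\beta:=p^{k-1}\alpha^{-1}$. For $G\in S_k$, set $G^*:=G-(\alpha G)|V$. Then
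$$
G^*|U=G|T(p)-p^{k-1}G|V-\alpha G=\beta G-(\alpha\beta G)|V=(\beta G)^*.
$$
Thus $G^*|U^j=(\beta^jG)^*\equiv0\pmod{p^j}$, so $G^*$ is exact. Replacing $G$ by $\alpha^{-1}G$, we find that $G|V\equiv\alpha^{-1}G\pmod\EE$. Since $\EE$ is stable under $pV$, induction gives
$$
p^{j-1}G|V^j\equiv p^{j-1}\alpha^{-j}G\pmod\EE\qquad(j\geq1).
$$
It now follows from \eqref{Fmodexact} that $\FF+g$ is exact for
$$
g:=\sum_{j\geq1}p^{j-1}\alpha^{-j}G_j\in S_k.
$$
Proposition \ref{errorprop} and Lemma \ref{steplemma} (3) then yield \eqref{ordinarycong}.

To prove uniqueness, we check that $S_k\cap\EE=0$. Let $G\in S_k$ be nonzero, and write $G=p^sG'$ with $G'\in S_k$ and $G'\not\equiv0\pmod p$. For every $j$ we have $G'|U^j\equiv G'|T(p)^j\not\equiv0\pmod p$. Hence $\ord_p(G|U^{s+1})=s$, and $G$ is not exact.

Finally, suppose that $e=1$ and that $g'\in S_k$ also satisfies \eqref{ordinarycong} for all $n$. Then $c_{g-g'}(n)\in n\Z_p$ for all $n$, and \eqref{expansion} shows that
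$$
g-g'=D\Big(\sum_{n\geq1}\frac{c_{g-g'}(n)}{n}\,t^n\Big)
$$
is exact. Therefore $g'=g$.
\end{proof}

\section{Eta quotients with Atkin--Lehner symmetry}\label{ALsec}

In this section we fix a group $\WW$ as in the introduction. The Legendre symbol $\varepsilon(Q)=\big(\frac Qp\big)$ defines a character of $\WW$. For a character $\chi$ of $\WW$, the projection onto the $\chi$-eigenspace is
$$
\pi_\chi(h):=\frac1{|\WW|}\sum_{Q\in\WW}\chi(Q)\,h|W_Q.
$$
It preserves $M_w$ and $S_w$, because $|\WW|$ is a power of $2$.

The series $E$ is in general not an eigenform of the involutions $W_Q$, so we replace it by
$$
A(z):=\pi_\varepsilon(E)(z)=\frac1{|\WW|}\sum_{Q\in\WW}\varepsilon(Q)\,Q^{\frac{p-1}2}E(Qz).
$$
We have $A|W_Q=\varepsilon(Q)A$, and $A\equiv1\pmod p$ by Euler's criterion.

Let $\VV^\chi\subseteq\VV$ be the module of all limits of sequences $h_M\in S_{k+w_M}^{\chi\varepsilon}$ as $M\to\infty$. It is saturated and stable under $U$ for the same reasons as $\VV$, since $T(p)$ commutes with each $W_Q$. It contains $S_k^\chi$, because any $g\in S_k^\chi$ is the limit of the forms $gA^{p^M}\in S_{k+w_M}^{\chi\varepsilon}$. Proposition \ref{contractprop} has the following refinement.

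\begin{lemma}\label{signlemma}
For every character $\chi$ of $\WW$, we have
$$
(\Lambda_k\cap\VV^\chi)|U\subseteq S_k^\chi+p(\Lambda_k\cap\VV^\chi).
$$
\end{lemma}

\begin{proof}
Let $h\in\Lambda_k\cap\VV^\chi$. By Proposition \ref{contractprop}, there is a form $g\in S_k$ with $h|U-g\in p\Lambda_k$. As $h|U\in\VV^\chi$, there also exist $M$ and $H\in S_{k+w_M}^{\chi\varepsilon}$ with $h|U\equiv H\pmod p$. Thus $H-gA^{p^M}\in pS_{k+w_M}$. Applying $W_Q$ and using (i), we find that
$$
\chi(Q)\varepsilon(Q)H\equiv\varepsilon(Q)\,(g|W_Q)\,A^{p^M}\pmod p.
$$
Hence $g|W_Q\equiv\chi(Q)g\pmod p$ for all $Q\in\WW$, and so $g-\pi_\chi(g)\in pS_k$. We conclude that $h|U=\pi_\chi(g)+ph'$ for some $h'\in\Lambda_k$. Both $h|U$ and $\pi_\chi(g)$ lie in the saturated module $\VV^\chi$, and therefore so does $h'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ALthm}]
By (i) and the first condition in \eqref{typedef}, the forms $L_M$ defined in \eqref{LMdef} satisfy
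$$
L_M|W_Q=\xi(Q)\varepsilon(Q)L_M\qquad(Q\in\WW).
$$
The second condition in \eqref{typedef} says that $\gamma=0$ in \eqref{Llimit}. Hence $fL$ is the limit of the forms $fL_M\in S_{k+w_M}^{\delta\xi\varepsilon}$. Combining this with Lemma \ref{Llemma}, we get $fL\in\Lambda_k\cap\VV^{\delta\xi}$.

By Lemma \ref{signlemma}, the recursion \eqref{recursion} can be carried out with $g_j\in S_k^{\delta\xi}$ and $h_j\in\Lambda_k\cap\VV^{\delta\xi}$ for all $j$. The forms $G_j$ in \eqref{Fmodexact} then lie in $S_k^{\delta\xi}$ as well. If this space is zero, then so is the right-hand side of \eqref{generalcong}.
\end{proof}

It remains to specialize to level $6$.

\begin{proof}[Proof of Theorem \ref{Authm}]
Take $N=6$, $k=4$, and $\WW=\{1,2\}$, and let $f$ and $t$ be given by \eqref{f6} and \eqref{t6}. Then $u_n=c_f(n)$. The space $S_4$ is spanned by $f$. Consequently, $f|T(p)=a_f(p)f$, the form $f$ lies in $S_4^\delta$ for one of the two characters $\delta$ of $\WW$, and the other eigenspace is zero.

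For $t$ we have $\kappa=1$, $r_1=r_6=12$, and $r_2=r_3=-12$. The map $d\mapsto d*2$ interchanges $1$ with $2$ and $3$ with $6$, so $r_{d*2}=-r_d$. Furthermore,
$$
\sum_{d\mid6}r_d\log_pd=12\left(\log_p6-\log_p2-\log_p3\right)=0=4\log_p\kappa.
$$
Thus $t$ has type $\xi$, where $\xi$ is the nontrivial character of $\WW$, and $S_4^{\delta\xi}=0$. The claim follows from Theorem \ref{ALthm} with $n=mp^a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} S. Ahlgren and K. Ono, \emph{A Gaussian hypergeometric series evaluation and Ap\'ery number congruences}, J. Reine Angew. Math. \textbf{518} (2000), 187--212.

\bibitem{ALS} M. Allen, L. Long, and H. Saad, \emph{Atkin and Swinnerton-Dyer congruences for meromorphic modular forms}, preprint, 2025.

\bibitem{ASD} A. O. L. Atkin and H. P. F. Swinnerton-Dyer, \emph{Modular forms on noncongruence subgroups}, Proc. Sympos. Pure Math. \textbf{19}, Amer. Math. Soc., 1971, 1--25.

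\bibitem{Au} K. C. Au, \emph{Holonomic sequences arising from meromorphic modular forms}, arXiv:2610.17240.

\bibitem{Beukers87} F. Beukers, \emph{Another congruence for the Ap\'ery numbers}, J. Number Theory \textbf{25} (1987), 201--210.

\bibitem{Beukers24} F. Beukers, \emph{Supercongruences using modular forms}, preprint, 2024.

\bibitem{BV} F. Beukers and M. Vlasenko, \emph{Dwork crystals III: from excellent Frobenius lifts towards supercongruences}, Int. Math. Res. Not. IMRN (2023).

\bibitem{Bordignon} P. Bordignon, \emph{A $p$-adic cohomological approach to congruences of meromorphic modular forms}, arXiv:2601.12157.

\bibitem{BGK} K. Bringmann, P. Guerzhoy, and B. Kane, \emph{Mock modular forms as $p$-adic modular forms}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2393--2410.

\bibitem{CVH} M. J. Coster and L. Van Hamme, \emph{Supercongruences of Atkin and Swinnerton-Dyer type for Legendre polynomials}, J. Number Theory \textbf{38} (1991), 265--286.

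\bibitem{Edixhoven} B. Edixhoven, \emph{Serre's conjecture}, Modular forms and Fermat's last theorem, Springer, 1997, 209--242.

\bibitem{GKO} P. Guerzhoy, Z. Kent, and K. Ono, \emph{$p$-adic coupling of mock modular forms and shadows}, Proc. Natl. Acad. Sci. USA \textbf{107} (2010), 6169--6174.

\bibitem{Jochnowitz} N. Jochnowitz, \emph{A study of the local components of the Hecke algebra mod $l$}, Trans. Amer. Math. Soc. \textbf{270} (1982), 253--267.

\bibitem{Katz} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem{Scholl} A. J. Scholl, \emph{Modular forms and de Rham cohomology; Atkin--Swinnerton-Dyer congruences}, Invent. Math. \textbf{79} (1985), 49--77.

\bibitem{Serre} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 191--268.

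\bibitem{SB} J. Stienstra and F. Beukers, \emph{On the Picard--Fuchs equation and the formal Brauer group of certain elliptic $K3$-surfaces}, Math. Ann. \textbf{271} (1985), 269--304.

\bibitem{Verrill} H. A. Verrill, \emph{Congruences related to modular forms}, Int. J. Number Theory \textbf{6} (2010), 1367--1390.

\bibitem{Wan} D. Wan, \emph{Dimension variation of classical and $p$-adic modular forms}, Invent. Math. \textbf{133} (1998), 449--463.

\end{thebibliography}

\end{document}
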